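\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Essential singularity and critical breathers at the infinite-temperature line\\ of the discrete nonlinear Schr\"odinger lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singularity that ends the Gibbsian regime of the discrete nonlinear Schr\"odinger equation is determined rigorously, in the thermodynamic limit, in every dimension, and with the coupling retained. At $T=\infty$ the pressure and the entropy are infinitely differentiable from the Gibbsian side, but their Taylor series diverge. We prove that the series are Borel summable and find their growth, including the constant factor. The pressure continues around the singularity to negative temperatures. There its imaginary part is given by the Boltzmann weight and the fluctuation determinant of an exact discrete breather. The contributions of all numbers of breathers form a convergent series, which tends to the Mayer series of a diluted $XY$ model. In one dimension this locates infinitely many branch points accumulating at $T=\infty$.
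\end{abstract}

\maketitle

Ever since the Fermi--Pasta--Ulam experiment, nonlinear lattices have been used to test the reach of equilibrium statistical mechanics. Their discreteness allows exact, localized, time-periodic solutions, the {\em breathers} \cite{MA}, which can withhold energy from the other degrees of freedom. For the discrete nonlinear Schr\"odinger (DNLS) equation, Rasmussen, Cretegny, Kevrekidis and Gr{\o}nbech-Jensen \cite{RCKG} found that this has a thermodynamic consequence. Gibbs states reach infinite temperature at a finite energy density, and persistent breathers appear beyond it. They inferred a phase transition from the need to change the measure at that point. What kind of singularity the Gibbsian thermodynamic functions themselves have was left open.

Later work explained the equilibrium beyond the line as one breather on an infinite-temperature background \cite{Rumpf04}. With the coupling between sites omitted, this condensation has been proved \cite{Chat} and its finite-size theory has been worked out \cite{SEM,GILM}. Homogeneous states of negative temperature are metastable, and the threshold for their decay is a breather whose frequency matches the chemical potential \cite{Rumpf07}. The closest predecessors of the present work describe these states by cutting off the amplitudes at that threshold. Iubini and Politi \cite{IP} solve the resulting theory without the coupling. Giusfredi {\em et al.} \cite{GIPP} include the coupling in a mean-field approximation, and they observe numerically that the high-temperature expansion of their one-site integral behaves like an asymptotic series.

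Here we determine the singularity of the coupled lattice without approximation. We continue the infinite-volume pressure analytically through negative temperatures and obtain an exact relation between its branches, Eq.~(\ref{mono}). This gives a convergent expansion in the number of breathers, whose limit is identified in Eq.~(\ref{XY}). The one-breather term, Eq.~(\ref{langer}), proves for this system the formula that Langer \cite{Langer} proposed for condensation points. The essential singularities of the pressure and of the entropy follow, with their exact constants, in Eqs.~(\ref{fn}) and (\ref{sn}). All results concern a neighborhood of the transition line, and they hold at every point of that line.

We consider
\begin{equation}
i\dot\psi_x+(J\psi)_x+\nu|\psi_x|^2\psi_x=0,\qquad \nu>0,
\label{dnls}
\end{equation}
on a periodic cubic lattice of $N=L^d$ sites, $d\ge1$, where $(J\psi)_x$ is the sum over the neighbors of $x$. With $\psi_x=\sqrt{A_x}e^{i\phi_x}$, the conserved energy and norm are
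\begin{equation*}
{\cal H}=\sum_{\langle xy\rangle}2\sqrt{A_xA_y}\cos(\phi_x-\phi_y)+\frac\nu2\sum_xA_x^2,
\qquad {\cal A}=\sum_xA_x .
\end{equation*}
For $\beta>0$ and $\gamma=\beta\mu>0$ the pressure is
\begin{equation*}
p(\beta,\gamma)=\lim_{L\to\infty}\frac1N\ln\int e^{-\beta{\cal H}-\gamma{\cal A}}\prod_xdA_x\,d\phi_x .
\end{equation*}
The norm and energy densities are $a=-\partial_\gamma p$ and $h=-\partial_\beta p$. The transition line $h=\nu a^2$ is reached when $\beta\to0$ at fixed $\gamma$ \cite{RCKG}. Rescaling $A_x\to A_x/\gamma$ gives
\begin{equation*}
p=\ln\frac{2\pi}\gamma+P(g,\kappa),\qquad
g=\frac{\beta\nu}{\gamma^2},\qquad \kappa=\frac\beta\gamma=\frac1\mu .
\end{equation*}
Here $P=\lim N^{-1}\ln Z$, where
\begin{equation}
Z=\int\prod_xdm_x\prod_{\langle xy\rangle}\exp[-2\kappa R_xR_y\cos(\phi_x-\phi_y)],\qquad R_x=\sqrt{A_x},
\label{Z}
\end{equation}
and $dm_x=e^{-A-gA^2/2}dA\,d\phi/2\pi$. We treat $g$ and $\kappa$ as independent. Fixing $\gamma$ means setting $\kappa=\lambda g$ with $\lambda=\gamma/\nu$.

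We shall need Eq.~(\ref{Z}) for complex $\kappa$ and for complex measures $m_x$ carried by complex values of $R$. Write $m_x(1)$ for the total mass, and let $q=(e^{2|\kappa||A|}-1)^{1/2}$. There is an $\eta>0$, depending only on $d$, with the following property. On any subgraph of the lattice, if
\begin{equation}
|m_x(1)-1|\le\tfrac12,\qquad \int(q+q^{2d})\,d|m_x|\le\eta\qquad\text{for all }x,
\label{cond}
\end{equation}
then $Z\neq0$ and
\begin{equation}
\ln Z=\sum_x\ln m_x(1)+\sum_Y\Phi(Y),\qquad
|\Phi(Y)|\le\bar\Phi(Y),\qquad \sum_{Y\ni x}\bar\Phi(Y)e^{|Y|}\le1 .
\label{cluster}
\end{equation}
The sets $Y$ are connected. The term $\Phi(Y)$ depends analytically on $\kappa$ and on the measures in $Y$ alone, and the majorant $\bar\Phi$ is independent of both.

To see this, write each bond factor as $1+f_{xy}$. The Cauchy--Schwarz inequality for the exponential series gives $|f_{xy}|\le q_xq_y$. Expand the product and group the chosen bonds into connected components. Then $Z/\prod m_x(1)$ becomes a sum of products $\prod w(X)$ over families of disjoint connected sets with $|X|\ge2$. A set $X$ contains at most $d|X|$ bonds, and each of its sites meets between $1$ and $2d$ chosen bonds. Hence $|w(X)|\le\bar w(X)=(2^{d+1}\eta)^{|X|}$. At most $(2de)^n$ connected sets of size $n$ contain a given site, so $\sum_{X\ni x}\bar w(X)e^{2|X|}\le1$ for small $\eta$. Under this condition the Koteck\'y--Preiss theorem \cite{KP} states that the cluster series of the logarithm converges absolutely and obeys Eq.~(\ref{cluster}). Here $\Phi(Y)$ collects the clusters with union $Y$, and $\bar\Phi(Y)$ is the same sum taken with absolute values and with weights $\bar w$.

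We now let $g$ be complex. Fix $0<\varepsilon\le\pi/12$ and let $\theta=\arg g$ range over $|\theta|<3\pi/2-\varepsilon$ on the Riemann surface of the logarithm. In what follows $r$ is a sufficiently small positive constant. All constants depend only on $d$ and $\varepsilon$, and also on $\nu$ and $\gamma$ (or $a$) when these are held fixed. None depends on $L$.

Define two measures in $A$, each understood to be multiplied by $d\phi/2\pi$:
\begin{align*}
m_g&:\quad e^{-A-gA^2/2}\,dA\ \text{ on the ray }\arg A=-\theta/3,\\
\rho_g&:\quad\text{the law of }A=-1/g+\xi/\sqrt g,\ \text{ with $\xi$ a real standard Gaussian}.
\end{align*}
The second is centered on the saddle point, which for $g<0$ is the amplitude of the threshold breather.

After integration over the phases, the integrands of $Z$ and of $w(X)$ are even in each $R_x$. They are therefore entire functions of exponential type in the variables $\kappa A_x$. On such functions the ray of $m_g$ may be turned anywhere within $|\theta+2\arg A|<\pi/2$, so $m_g$ continues the physical measure analytically in $g$. Put $\hat g=ge^{-2\pi i}$. Turn the ray of $m_g$ to the angle $-\theta/2$, and that of $m_{\hat g}$ to $\pi-\theta/2$. Their difference is a full line, which can be translated to pass through $-1/g$. On these functions, therefore,
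\begin{equation}
m_g=m_{\hat g}+\zeta(g)\rho_g,\qquad \rho_g=\rho_{\hat g},\qquad
\zeta(g)=\sqrt{2\pi/g}\;e^{1/(2g)} .
\label{jump}
\end{equation}
This is the classical connection formula of the one-site integral \cite{BGKL}.

To carry it over to the lattice, give every site the measure $m=m_g+z\rho_g$, with an independent breather fugacity $z$. On the ray of $m_g$ we have ${\rm Re}\,A\ge|A|\sin(\varepsilon/3)$ and ${\rm Re}\,gA^2\ge0$. Thus $m_g(1)=1+O(g)$, and $\int(q+q^{2d})\,d|m_g|$ tends to zero with $\kappa$, uniformly in $g$. For $2d|\kappa|\le1$ we also have
\begin{equation*}
\int(q+q^{2d})\,d\rho_g\le2\int e^{2d|\kappa||A|}d\rho_g\le4e^{3d|\kappa/g|}.
\end{equation*}
So Eq.~(\ref{cond}) holds in the domain
\begin{equation}
0<|g|<r,\quad|\arg g|<\frac{3\pi}2-\varepsilon,\quad|\kappa|<r,\quad|z|<re^{-3d|\kappa/g|}.
\label{domain}
\end{equation}
Sets with $|Y|<L$ do not feel the periodicity. By Eq.~(\ref{cluster}), $N^{-1}\ln Z$ converges uniformly in this domain to
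\begin{equation*}
P(g,\kappa,z)=\ln m(1)+\sum_{Y\ni0}\frac{\Phi(Y)}{|Y|}=\sum_{k\ge0}P_k(g,\kappa)z^k .
\end{equation*}
This function is analytic and bounded by $2$, and $P_0$ is the continuation of $P(g,\kappa)$. Equation~(\ref{jump}) applies to $m(1)$ and to every $w(X)$. Hence, whenever both arguments lie in the domain (\ref{domain}),
\begin{equation}
P(g,\kappa,z)=P\big(\hat g,\kappa,z+\zeta(g)\big).
\label{mono}
\end{equation}
{\em One turn around $T=\infty$ shifts the breather fugacity by $\zeta$.} In particular,
\begin{equation}
P(g,\kappa)-P(\hat g,\kappa)=\sum_{k\ge1}P_k(\hat g,\kappa)\,\zeta(g)^k,\qquad
|P_k|\le2\left(e^{3d|\kappa/g|}/r\right)^k .
\label{multi}
\end{equation}
Near $\arg g=\pi$ the factor $\zeta$ is exponentially small, and the series converges geometrically.

The gas of breathers has a simple limit when $g\to0$ at fixed $\gamma$. The variable $\kappa A$ then tends to $0$ under $m_g$ and to $-\lambda$ under $\rho_g$. By dominated convergence, first in each $w(X)$ and then in Eq.~(\ref{cluster}), $P(g,\lambda g,z)$ tends for $|z|<re^{-3d\lambda}$ to
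\begin{equation}
P_{XY}(z)=\lim_{L\to\infty}\frac1N\ln\sum_Bz^{|B|}\int\prod_{x\in B}\frac{d\phi_x}{2\pi}\,
\exp\Big[\frac{2\gamma}\nu\sum_{\langle xy\rangle\subset B}\cos(\phi_x-\phi_y)\Big],
\label{XY}
\end{equation}
where $B$ runs over all sets of sites. This is the annealed site-diluted $XY$ model, and every $P_k$ tends to its $k$th Mayer coefficient. For example, $P_1\to1$ and $P_2\to d(I-1)-\frac12$, where $I=I_0(2\gamma/\nu)>1$ is a modified Bessel function. The coupling thus survives at $T=\infty$, because the norm of the breathers grows like $1/|\beta|$.

It follows that the angle $3\pi/2$ cannot be improved. For $\pi\le\arg g\le2\pi$ and fixed $|g|$, the modulus of $\zeta$ increases with $\arg g$. Equation~(\ref{multi}) therefore continues $P(g,\lambda g)$ along such arcs for as long as $|\zeta|<re^{-3d\lambda}$. For large integers $n$ and bounded $\ell$, iteration of $1/g=4\pi in+2\ell-\ln(2\pi/g)$ gives a solution of $\zeta(g)=e^\ell$,
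\begin{equation*}
g_n(\ell)\sim e^{3\pi i/2}/(4\pi n),
\end{equation*}
which is analytic in $\ell$. If $e^\ell$ is small, $P$ tends along this sequence to $P_{XY}(e^\ell)\ne0$. Along $g>0$ it tends to $0$. By Montel's theorem, a bounded analytic function on a sector that has a limit along one ray has the same limit in every narrower sector. So $p$ has no bounded continuation to a sector of half-angle greater than $3\pi/2$.

For $d=1$ the singularities responsible can be found with the transfer operator. Let ${\bf e}(t)$ be the square-summable vector $(t^j/j!)_{j\ge0}$. Integration over the phases of an open chain gives the bond factors $I_0(2\kappa R_xR_y)={\bf e}(\kappa A_x)^{\sf T}{\bf e}(\kappa A_y)$. Hence $Z={\bf e}(0)^{\sf T}M^N{\bf e}(0)$, with $M=\int{\bf e}(\kappa A){\bf e}(\kappa A)^{\sf T}dm$. By Eq.~(\ref{cluster}) the open chain has the same $P$ as the ring. As $g\to0$, the operator $M$ converges in norm, uniformly for bounded $z$, to ${\bf e}(0){\bf e}(0)^{\sf T}+z\,{\bf e}(-\lambda){\bf e}(-\lambda)^{\sf T}$. Apart from zero, the eigenvalues of this limit are
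\begin{equation*}
\Lambda_\pm=\tfrac12\Big[1+Iz\pm\sqrt{(1-Iz)^2+4z}\,\Big],\qquad \Lambda_+\Lambda_-=(I-1)z .
\end{equation*}
The discriminant has two simple zeros, $z_\pm=(I-2\pm2i\sqrt{I-1})/I^2$, both of modulus $1/I$.

We apply analytic perturbation theory \cite{Kato}. For small $g$ and $z$, $e^P$ is the eigenvalue of $M$ close to $\Lambda_+$. It stays simple and nonzero along the segment from $0$ to any fixed small disc around $z_\pm$. In that disc the two eigenvalues close to $\Lambda_\pm$ are separated from zero and from the rest of the spectrum. Their sum and their squared difference are therefore analytic, and the latter converges to $(1-Iz)^2+4z$. Now substitute $(\hat g_n(\ell),e^\ell)$ for $(g,z)$. By Hurwitz's theorem the squared difference has a simple zero near $\ell=\ln z_\pm$ for every large $n$. The continued pressure of the infinite chain thus has square-root branch points at
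\begin{equation}
\beta_n\sim e^{3\pi i/2}\frac{\gamma^2}{4\pi\nu n},\qquad \zeta(\beta_n\nu/\gamma^2)\to z_\pm ,
\label{branch}
\end{equation}
and at the conjugate points.

We return to general $d$ and turn to negative temperatures. Let $g=be^{i\pi}$ with $0<b<r$, and let $\kappa$ be real with $|\kappa|<r$. Then $\zeta=-i\sqrt{2\pi/b}\,e^{-1/(2b)}$. The contour of $m_g$ can be deformed into the segment $[0,1/b]$ followed by a vertical half-line. This gives $m_g=m^{\rm cut}+\zeta\rho^+$, where $\rho^+$ is the part $\xi>0$ of $\rho_g$. The positive measure $m^{\rm cut}$ defines the ensemble of Ref.~\cite{IP}, with the cutoff $|\psi_x|^2\le|\mu|/\nu$ and now with the full coupling. Its density is at most $e^{-A/2}$ and its mass is $1+O(b)$. So $m^{\rm cut}+t\rho^+$ satisfies Eq.~(\ref{cond}) for $|t|<re^{-3d|\kappa|/b}$. The cutoff ensemble therefore has a thermodynamic limit, and the Schwarz lemma in $t$ yields
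\begin{equation}
P^{\rm cut}=P(be^{i\pi},\kappa)+O\big(b^{-1/2}e^{-(1-6d|\kappa|)/(2b)}\big).
\label{cut}
\end{equation}
Up to this error, the cutoff prescription coincides with the analytic continuation of the Gibbsian pressure.

Next we compute the imaginary part, uniformly in $\kappa$, so that the breather need not be confined to one site. Since $P(be^{\pm i\pi},\kappa)$ are complex conjugates, Eq.~(\ref{multi}) gives
\begin{equation}
{\rm Im}\,P(be^{i\pi},\kappa)=-\sqrt{\frac\pi{2b}}\,e^{-1/(2b)}P_1(be^{-i\pi},\kappa)
+O\big(b^{-1}e^{-(1-6d|\kappa|)/b}\big).
\label{im}
\end{equation}
We evaluate $P_1=N^{-1}\partial_z\ln Z|_{z=0}$ on the finite lattice. By translation and phase invariance, the site that carries $\rho_g$ can be placed at the origin with $\phi_0=0$. Let $G(v)$ be the partition function of the other sites when $A_0=v/b$, including their bonds to the origin, divided by $Z$ at $z=0$. All these sites are integrated along $\arg A=\pi/3$. The function $G$ is entire, and
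\begin{equation}
e^{-1/(2b)}P_1=\frac1{i\sqrt{2\pi b}}\int_{1-i\infty}^{1+i\infty}e^{-(v-v^2/2)/b}\,G(v)\,dv .
\label{P1}
\end{equation}

A rough bound will control the tails. A bond to the origin has modulus at most $\exp(|A_y|/4+4\kappa^2|v|/b)$. It changes the measure $m_y$ of the neighbor into $e^{4\kappa^2|v|/b}m'_y$, where $m_y'$ has density at most $e^{-|A|/4}$. Give the $2d$ neighbors the measures $m_y+t_ym_y'$, which satisfy Eq.~(\ref{cond}) for $|t_y|\le c$. By Eq.~(\ref{cluster}), this change and the removal of the origin alter $\ln Z$ by $O(1)$. Cauchy's estimate for the coefficient of $\prod t_y$ then gives
\begin{equation}
|G(v)|\le Ce^{8d\kappa^2|v|/b}.
\label{rough}
\end{equation}

For $|v-1|\le\frac12$ we need more. Put $u_0=\sqrt v$ and solve
\begin{equation}
u_x-u_x^3+\kappa(Ju)_x=0
\label{stat}
\end{equation}
at all $x\ne0$. The contraction principle gives a solution, analytic in $v$, with $\sum_{x\ne0}e^{|x|}|u_x|\le C|\kappa|$. Its action is
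\begin{equation*}
S(v)=\sum_x\big[u_x^2-\tfrac12u_x^4+\kappa u_x(Ju)_x\big]=v-\tfrac12v^2+O(\kappa^2).
\end{equation*}
At each $x\neq0$ use the coordinates $R\cos\phi$ and $R\sin\phi$, which run along $e^{i\pi/6}\mathbb R$, and translate the first by $u_x/\sqrt b$. This is allowed because the integrand is entire and has quartic exponential decay in every strip around these lines. The terms linear in the new variables cancel by Eq.~(\ref{stat}). What remains is the factor $e^{-S(v)/b}$ times an integral of the form (\ref{Z}) over the sites $x\ne0$, with densities $F_x(\sqrt b)$, where
\begin{equation*}
F_x(\tau)=\exp\big[-A+\tfrac12\tau^2A^2+u_x^2A(1+2\cos^2\phi)+2\tau u_xR^3\cos\phi\big].
\end{equation*}
Let $Q_b(v)$ be this integral divided by $Z$. Then
\begin{equation}
e^{-(v-v^2/2)/b}G(v)=e^{-S(v)/b}Q_b(v).
\label{shift}
\end{equation}

On the ray, for real $\tau$, we have ${\rm Re}(A-\frac12\tau^2A^2)=\frac12|A|+\frac14\tau^2|A|^2$ and $2|\tau||R|^3\le|A|+\tau^2|A|^2$. So $|F_x(\tau)|\le e^{-|A|/4}$ for $|u_x|\le\frac1{10}$, and Eq.~(\ref{cond}) holds on a fixed polydisc $|u_x|\le c$. The denominator $Z$ has the same densities with $u_x=0$. By the Schwarz lemma, a term $\Phi(Y)$ with $0\notin Y$ differs between numerator and denominator by at most $C\bar\Phi(Y)\sum_{x\in Y}|u_x|$, and $\ln m_x(1)$ differs by at most $C|u_x|$. The terms containing the origin sum to $O(1)$. Since $u$ is summable, $\ln Q_b=O(1)$.

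To find the dependence on $b$, replace every density in the numerator and the denominator by
\begin{equation*}
F(0)+\frac t2\big[F(\sqrt b)-F(-\sqrt b)\big]+\frac{t^2}2\big[F(\sqrt b)+F(-\sqrt b)-2F(0)\big].
\end{equation*}
The two brackets are bounded by $C\sqrt b\,e^{-|A|/5}$ and $Cb\,e^{-|A|/5}$. The preceding argument therefore bounds the logarithm of the ratio for all complex $|t|\le c/\sqrt b$. This logarithm is even in $t$, as is seen by adding $\pi$ to all phases. Comparing $t=1$ with $t=0$ by the Schwarz lemma gives $Q_b=Q_0[1+O(b)]$. At $t=0$ the integrals are Gaussian, and
\begin{gather*}
Q_0(v)=\frac{\det L_0}{(\det L_+^\circ\,\det L_-^\circ)^{1/2}},\\
L_0=1+\kappa J,\qquad L_+=L_0-3u^2,\qquad L_-=L_0-u^2 .
\end{gather*}
The circle denotes deletion of the row and column of the origin. The function $Q_0$ is analytic, has a bounded logarithm, and is positive for real $v$.

Cauchy's estimates give $S''=-1+O(\kappa^2)$ for $|v-1|\le\frac25$, and a unique real critical point $v_B=1+O(\kappa^2)$ there. Put $S_B=S(v_B)$ and move the contour in Eq.~(\ref{P1}) to $v=v_B+iy$. For $|y|\le\frac14$ we have ${\rm Re}\,S\ge S_B+y^2/4$. For $|y|\ge\frac14$, Eq.~(\ref{rough}) bounds the integrand by $Ce^{-(S_B+y^2/4)/b}$. Laplace's method and Eq.~(\ref{shift}) now give
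\begin{equation}
e^{-1/(2b)}P_1=e^{-S_B/b}\,Q_0(v_B)\,|S''(v_B)|^{-1/2}\,[1+O(b)] .
\label{laplace}
\end{equation}

The condition $S'(v_B)=0$ is Eq.~(\ref{stat}) at the origin. At $v_B$, then, $u$ is the unique solution on the whole lattice close to $\delta_{x0}$, the one-site breather of MacKay and Aubry \cite{MA}. Eliminating the sites $x\ne0$ produces a Schur complement, so that
\begin{equation*}
4u_0^2S''(v_B)=\frac{d^2S}{du_0^2}=\frac{2\det L_+}{\det L_+^\circ}.
\end{equation*}
Also $L_-u=0$. If $\Pi$ is the orthogonal projector on $u$ and $\|u\|^2=\sum u_x^2$, the adjugate of $L_-$ is $\det(L_-+\Pi)\,\Pi$, and so $\det L_-^\circ=\det(L_-+\Pi)\,u_0^2/\|u\|^2$. The prefactor in Eq.~(\ref{laplace}) therefore equals $\|u\|\sqrt{2/(D_+D_-)}$, where
\begin{equation*}
D_+=-\det\big(1-3u^2L_0^{-1}\big),\qquad D_-=\det\big(1+(\Pi-u^2)L_0^{-1}\big).
\end{equation*}
As $L\to\infty$, $u$ converges to the breather on $\mathbb Z^d$, by its uniform exponential decay and its uniqueness. The entries of $u^2L_0^{-1}$ and $\Pi L_0^{-1}$ converge and are bounded by $Ce^{-|x|-|y|}$. Hence $D_\pm$ converge to the corresponding Fredholm determinants. From Eq.~(\ref{im}) we obtain, {\em for the infinite lattice and uniformly in $|\kappa|<r$},
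\begin{equation}
{\rm Im}\,P(be^{i\pi},\kappa)=-\|u\|\sqrt{\frac{\pi}{bD_+D_-}}\;e^{-S_B/b}\,[1+O(b)],
\label{langer}
\end{equation}
with $S_B=\frac12\sum u_x^4=\frac12-2d\kappa^2+O(\kappa^4)$.

In the original variables $\beta$ and $\mu$ are negative, and $\psi_x=\sqrt{|\mu|/\nu}\,u_xe^{i|\mu|t}$ is an exact solution of Eq.~(\ref{dnls}). If ${\cal H}_B$ and ${\cal A}_B$ are its energy and norm, Eq.~(\ref{langer}) reads
\begin{equation*}
{\rm Im}\,p=-\sqrt{\frac{\pi\gamma{\cal A}_B}{D_+D_-}}\;e^{-\beta({\cal H}_B+\mu{\cal A}_B)}\,\big[1+O(|\beta|\nu/\gamma^2)\big].
\end{equation*}
The critical droplet of the transition is thus the breather of frequency $|\mu|$, in agreement with the threshold of Ref.~\cite{Rumpf07}.

We can now describe the singularity as it is seen from positive temperatures. We use a dispersion relation, as Bender and Wu did for the anharmonic oscillator \cite{BW}. Fix $\gamma$ and put $f(g)=P(g,\lambda g)$. Apply Cauchy's formula to a small disc cut along $\arg\omega=\theta_0$, with $|\theta_0-\pi|<\pi/2-\varepsilon$. Since $f$ is bounded, for $\theta_0-2\pi<\arg g<\theta_0$ we get
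\begin{equation}
f(g)=\frac1{2\pi i}\int_{|\omega|=r'}\frac{f(\omega)\,d\omega}{\omega-g}
-\frac1{2\pi i}\int_0^{r'e^{i\theta_0}}\frac{f(\omega)-f(\hat\omega)}{\omega-g}\,d\omega .
\label{disp}
\end{equation}
The first term is analytic at $g=0$. In the second the numerator is $O(e^{-c/|\omega|})$, by Eq.~(\ref{multi}). Expanding $1/(\omega-g)$ to $n$ terms and varying $\theta_0$ gives
\begin{equation}
\Big|f(g)-\sum_{k<n}f_kg^k\Big|\le C^{n+1}n!\,|g|^n,\qquad|\arg g|\le\frac{3\pi}2-2\varepsilon ,
\label{gevrey}
\end{equation}
for small $|g|$. The bound is uniform for complex $\gamma$ near a positive value. Thus $p$ is infinitely differentiable at $\beta=0^+$. By Watson's theorem \cite{Hardy}, an analytic function obeying such a bound in a sector of half-angle greater than $\pi/2$ is the Borel sum of its series for small $g>0$.

At $\kappa=0$ we have $\|u\|=1$, $D_+=2$ and $D_-=1$. For $\kappa=-\lambda b$, Eq.~(\ref{langer}) therefore becomes
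\begin{equation}
{\rm Im}\,f(be^{i\pi})=-\sqrt{\pi/(2b)}\;e^{-1/(2b)}\,[1+O(b)] .
\label{imf}
\end{equation}
Taking $\theta_0=\pi$ in Eq.~(\ref{disp}), we find
\begin{align}
f_n&=\frac{(-1)^{n+1}}\pi\int_0^{r'}\frac{{\rm Im}\,f(be^{i\pi})}{b^{n+1}}\,db+O(r'^{-n})\nonumber\\
&=\frac{(-2)^n}{\sqrt\pi}\,\Gamma\big(n+\tfrac12\big)\,[1+O(1/n)] .
\label{fn}
\end{align}
{\em For every $\gamma>0$ the high-temperature series has zero radius of convergence.}

It remains to express this in the $(a,h)$ plane, where the coupling enters already the exponential rate. Equation~(\ref{disp}) also holds on finite lattices, with uniform bounds. So the $f_n$ are limits of finite-volume coefficients, which are given by cumulants of independent exponential variables $A_x$ with uniform phases. The first three cumulants of $A^2/2$ are $1$, $5$ and $74$. Through third order each bond contributes $\kappa^2\langle A\rangle^2$, where $\langle A\rangle=1-2g+O(g^2)$ is the one-site mean. Therefore
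\begin{equation}
P=-g+\tfrac52g^2+d\kappa^2-\tfrac{37}3g^3-4d\kappa^2g+O(\beta^4).
\label{low}
\end{equation}
By Eq.~(\ref{gevrey}) this expansion may be differentiated in $\beta$ and $\gamma$ in any narrower sector \cite{MF}.

Fix $a>0$, and put $\delta=h-\nu a^2$ and $\sigma^2=\nu^2a^4+2da^2$. Solving $a=-\partial_\gamma p$ by the implicit function theorem and inserting the result in $h=-\partial_\beta p$ gives
\begin{equation*}
\gamma=\frac1a-2\beta\nu a+O(\beta^2),\qquad
\delta=-\sigma^2\beta+5\nu^3a^6\beta^2+O(\beta^3).
\end{equation*}
Rouch\'e's theorem in the disc $|\beta+\delta/\sigma^2|\le c|\delta|$ inverts the second relation for small $|\delta|$ with $|\arg(-\delta)|\le5\pi/4$. The entropy $s=p+\beta h+\gamma a$ is bounded and analytic there, and it is the Gibbs entropy on $\arg(-\delta)=0$. The inversion gives
\begin{equation}
-\frac1{2g}=\frac{\delta_0}\delta+c_0+O(\delta),\qquad
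\delta_0=\frac{\nu a^2}2+\frac d\nu,\qquad c_0=2+\frac{5\nu a^2}{4\delta_0}.
\label{d0}
\end{equation}

For $\delta>0$ the two continuations $s_\pm$ are the stationary values of $\Psi_\pm=p_\pm+\beta h+\gamma a$, where $p_\pm$ are the branches near $\arg\beta=\pm\pi$. They are attained at complex conjugate points $W_\pm=(\beta_\pm,\gamma_\pm)$ of a polydisc $|\beta+\delta/\sigma^2|\le C\delta^2$, $|\gamma-1/a|\le C\delta$. On the doubled polydisc $-1/(2g)=\delta_0/\delta+O(1)$. By Eq.~(\ref{multi}) and Cauchy's estimate, the gradient of $p_+-p_-$ is then $O(E)$ on the original one, with $E=\delta^{-5/2}e^{-\delta_0/\delta}$. In particular $\nabla\Psi_+(W_-)=O(E)$. By Eq.~(\ref{low}) the Hessian of $\Psi_+$ is within $O(\delta)$ of a fixed matrix of determinant $a^2\sigma^2>0$. It follows that $W_+-W_-=O(E)$, and by stationarity $s_+=\Psi_+({\rm Re}\,W_+)+O(E^2)$. Equation~(\ref{imf}) applies at the real point ${\rm Re}\,W_+$, and with Eq.~(\ref{d0}) it gives
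\begin{equation*}
{\rm Im}\,s_+=-\sqrt{\pi\delta_0/\delta}\;e^{-\delta_0/\delta-c_0}\,[1+O(\delta)] .
\end{equation*}
We now apply Eq.~(\ref{disp}), with $\theta_0=\pi$, to $s$ as a function of $-\delta$. It shows that {\em just below the transition line the entropy is the Borel sum of the divergent series}
\begin{equation}
\begin{gathered}
1+\ln(2\pi a)-\frac{(h-\nu a^2)^2}{2\sigma^2}+\sum_{n\ge3}s_n\,(h-\nu a^2)^n,\\
s_n=\frac{e^{-c_0}}{\sqrt\pi}\,\Gamma\big(n+\tfrac12\big)\left(\frac{2\nu}{\nu^2a^2+2d}\right)^{n}[1+O(1/n)] .
\end{gathered}
\label{sn}
\end{equation}
It therefore has no analytic continuation through any point of the line. Omitting the coupling amounts to setting $d=0$. At low density this underestimates the energy scale $\delta_0$ by an arbitrarily large factor.

These results have counterparts in other fields. For the low-temperature Ising model, the essential singularity at the condensation point was proved by Isakov \cite{Isakov}. For lattice $\phi^4$ models, Spencer \cite{Spencer} proved the exponential growth rate of perturbation coefficients predicted by Lipatov's saddle-point argument \cite{Lipatov}. The levels of the quantum anharmonic oscillator have singularities that accumulate at the same angle $3\pi/2$ \cite{BW,Simon}. In the DNLS lattice the part of the droplet, or instanton, is played by a real periodic orbit of the equation of motion.

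In summary, the transition of Ref.~\cite{RCKG} is present in the unmodified Gibbs ensemble as an essential singularity, in every dimension. The high-temperature series determines the pressure near the line and, by continuation, the pressure of the cutoff ensemble at negative temperature up to an exponentially small error. The singularity is produced by the breather of frequency $|\mu|$, and the full difference between its two branches is a convergent Mayer series for a gas of such breathers. The analysis is static: we make no claim that ${\rm Im}\,p$ equals a decay rate of the Hamiltonian dynamics, which is believed to be slowed further by an adiabatic invariant \cite{IP,freeze}.

\begin{thebibliography}{99}
\bibitem{MF} In particular the coupling energy per site is $-2d\beta/\gamma^2+O(\beta^2)$. For $d=1$ the mean-field theory of Ref.~\cite{GIPP} has $\pi/2$ in place of $2$.
\end{thebibliography}

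\end{document}
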